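\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{fullpage, bbm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\us}{\underline{\sigma}}

\title{High-dimensional CLT for Non-degenerate Random Vectors:\\ A Short Proof by Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
This note gives a short proof of the Berry--Esseen bound of \citet{KR20} for sums of independent high-dimensional random vectors with non-singular covariance matrices and finite third moments. We first apply Lindeberg swapping, without any induction, in the presence of an extra summand whose distribution function is Lipschitz. We then let each half of the sample act as this summand for the other half, which bounds the error for $n$ vectors in terms of the error for $\lfloor n/2\rfloor$ vectors. The only result quoted is Nazarov's inequality. The bound obtained is sharper than the original, and an optional further step removes all logarithms of $n$.
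\end{abstract}

\section{Introduction}\label{sec:introduction}

A sum of independent random vectors in $\R^p$ can be close to Gaussian on rectangles even when $p$ far exceeds the sample size $n$. \citet{CCK13} proved this with an error of order $n^{-1/8}$, up to logarithmic factors. The rate was improved to $n^{-1/6}$ by \citet{CCK17} and to $n^{-1/4}$ by \citet{CCKK22}. For non-degenerate covariance matrices, \citet{FK21} reached $n^{-1/3}$, and \citet{Lopes22} came within logarithmic factors of $n^{-1/2}$ for identically distributed sub-Gaussian vectors. \citet{KR20} then obtained a near $n^{-1/2}$ rate from three moments alone. Their bound allows non-identical distributions and is expressed through pseudo-moments.

Later work has gone in several directions. \citet{CCK23} found the optimal power of $\log p$ for bounded vectors, and \citet{AL26} removed the remaining factor $\log n$ in that case. \citet{BKR23} covered $m$-dependent vectors. Most recently, \citet{LM26} and \citet{CCKK26} obtained near $n^{-1/2}$ rates for light-tailed vectors with possibly singular covariance.

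Our purpose is to simplify the proof of the main theorem of \citet{KR20}, with no loss in its statement. The new proof
\begin{enumerate}
\item separates Lindeberg swapping from the induction, and reduces the latter to a recursion of the form $\mu_k\le c/\sqrt{k}+\mu_{\lfloor k/2\rfloor}/4$;
\item replaces the known estimates for derivatives of Gaussian orthant probabilities by an elementary argument with disjoint events;
\item uses neither ideal metrics nor a smoothing inequality for Gaussian kernels.
\end{enumerate}

Section~\ref{sec:main} states the results and outlines the argument. Section~\ref{sec:comparison} compares it with earlier proofs and records what is borrowed from them. Section~\ref{sec:conclusion} lists some open points. The main proof is in Section~\ref{sec:proof}, and the remaining proofs are in Appendices~\ref{app:derivative}--\ref{app:nolog}.

\paragraph{Notation.}
We write $x(j)$ for the coordinates of $x\in\R^p$, $\|x\|_\infty=\max_j|x(j)|$, and $\one=(1,\ldots,1)$. The relation $x\preceq y$ means that $x(j)\le y(j)$ for every $j$. Throughout, $L:=\log(ep)$, $[k]:=\{1,\ldots,k\}$, $Z\sim N(0,I_p)$, and $C$ denotes a universal constant that may change from line to line. Whenever random vectors are added, they are taken to be independent.

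A random vector $U$ has law $P_U$ and distribution function $F_U(r)=\P(U\preceq r)$. Set
\[
\mu(U,V):=\sup_{r\in\R^p}|F_U(r)-F_V(r)|,\qquad
\Lambda(U):=\sup_{r\in\R^p,\;t>0}\frac{F_U(r+t\one)-F_U(r)}{t}.
\]
Since $F_U$ is monotone, $|F_U(r)-F_U(r')|\le\Lambda(U)\|r-r'\|_\infty$, so $\Lambda(U)$ is the Lipschitz constant of $F_U$. Conditioning on $W$ shows that
\begin{equation}\label{eq:regular}
\mu(U+W,V+W)\le\mu(U,V)\qquad\text{and}\qquad\Lambda(U+W)\le\Lambda(U).
\end{equation}
The pseudo-moments are $\nu_q(U,V):=\int\|x\|_\infty^q\,|P_U-P_V|(dx)$. For a smooth function $f$, we denote by $\|\nabla^mf(x)\|_1$ the sum of $|\partial_{j_1}\cdots\partial_{j_m}f(x)|$ over all $(j_1,\ldots,j_m)\in[p]^m$.

\section{Main Result}\label{sec:main}

Let $X_1,\ldots,X_n$ be independent centered random vectors in $\R^p$, and let $Y_i\sim N(0,\E[X_iX_i^\top])$, $i\in[n]$, be independent. Put
\[
\us^2:=\min_{i}\lambda_{\min}(\E[X_iX_i^\top]),\qquad
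\sigma_{\min}^2:=\min_{i,j}\E[X_i^2(j)],\qquad
\nu_{q,n}:=\max_i\nu_q(X_i,Y_i).
\]
We assume that $\us>0$ and $0<\nu_{3,n}<\infty$. Nothing is lost: the bounds below are vacuous if $\us=0$ or $\nu_{3,n}=\infty$, and $X_i$ has the law of $Y_i$ for every $i$ if $\nu_{3,n}=0$. The quantity to be bounded is
\[
\mu_n:=\mu\left(\frac1{\sqrt n}\sum_{i=1}^nX_i,\;\frac1{\sqrt n}\sum_{i=1}^nY_i\right).
\]

\begin{thm}\label{thm:main}
Let $\kappa:=\us^3\sqrt n/(\nu_{3,n}L^{3/2})$. There is a universal constant $C_1$ such that
\[
\mu_n\le\frac1{\sqrt n}+\frac{C_1\sqrt L}{\sqrt n\,\sigma_{\min}}\left\{\nu_{1,n}+\frac{\nu_{3,n}L^2}{\us^2}\log(e+\kappa)\right\}.
\]
\end{thm}

Theorem 1 of \citet{KR20} follows at once. We restate it in its original form.

\begin{cor}\label{cor:KR}
There is a universal constant $\mathfrak C\ge1$ such that
\begin{align*}
\mu_n&\le\frac3{\sqrt n}+\mathfrak C\frac{\nu_{1,n}}{\sqrt n\,\sigma_{\min}}\log(ep)\sqrt{\log(pn)}\\
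&\quad+\mathfrak C\frac{\nu_{3,n}\log^2(ep)\sqrt{\log(pn)}}{\sqrt n\,\sigma_{\min}\us^2}
\left\{\frac{\sigma_{\min}/\us}{\log(ep)}+\log\left(1+\frac{\us^3\sqrt{n/\log^3(ep)}}{2\mathfrak C\nu_{3,n}}\right)\right\}.
\end{align*}
\end{cor}
\begin{proof}
See Appendix~\ref{app:cor}, which compares the two right hand sides.
\end{proof}

\paragraph{Dependence on the Sample Size.}
One more argument removes the last logarithm of $n$. It is not needed for Theorem~\ref{thm:main} or Corollary~\ref{cor:KR}.

\begin{thm}\label{thm:nolog}
Theorem~\ref{thm:main} remains true, with a different universal constant, when $\log(e+\kappa)$ is replaced by $1$.
\end{thm}
\begin{proof}
See Appendix~\ref{app:nolog}.
\end{proof}

\subsection{Sketch of the Proof of Theorem~\ref{thm:main}}\label{sec:sketch}

For $I\subseteq[n]$, write $X_I=\sum_{i\in I}X_i$ and $Y_I=\sum_{i\in I}Y_i$. The metric $\mu$ is scale invariant, so $\mu_k=\mu(X_{[k]},Y_{[k]})$ for $k\le n$.

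\paragraph{Lindeberg Swapping:}
If $F_W$ is Lipschitz, then the third derivative of $F_{W+sZ}$ is of order $\Lambda(W)L^2/s^2$. After $j$ swaps, the Gaussian summands already in place supply $s^2\ge j\us^2$. The swapping errors therefore form a harmonic series, and
\[
\mu(W+X_I,\,W+Y_I)\le\beta\Lambda(W),
\]
where $\beta$ is of the order of the expression in braces in Theorem~\ref{thm:main}.

\paragraph{Halving the Sample:}
The sum itself can supply $W$. We swap the second half of the sample while the first half serves as $W$, and then swap the first half while the second half, now Gaussian, serves as $W$. A Gaussian vector has a Lipschitz distribution function by Nazarov's inequality. The first half acquires one after a uniform random shift of length at most $\delta$ along $\one$. Its Lipschitz constant then exceeds the Gaussian one by at most $2\mu_{\lfloor k/2\rfloor}/\delta$. The choice $\delta=8\beta$ gives the recursion announced in the introduction.

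\section{Comparison with the Proof of \citet{KR20}}\label{sec:comparison}

The original proof adapts the method of compositions \citep{Bergstrom45,Senatov11}. Besides Nazarov's inequality, it relies on a smoothing inequality from \citet{FK21}, the derivative estimates of \citet{Bentkus90}, and an estimate of \citet{Lopes22} for derivatives away from the boundary of an orthant. One half of the sample is handled with an ideal metric of order three. The other half is handled by a recursion lemma, which is applied at every swap and brings in the unknown error of a different partial sum each time. The resulting inequality involves about $n/2$ unknown errors, and the smoothing level is tuned inside the induction.

Here no unknown error appears during the swapping, and a single inequality treats both halves. Among the four imported results, only Nazarov's inequality remains. The later third-moment proof of \citet{BKR23} also keeps the swapping inside the induction, which it runs jointly on the approximation error and an anti-concentration bound. \citet{AL26} avoid induction, but they require bounded summands and use the noise sensitivity theorem of \citet{Kane14}. Neither of these two results is stated in terms of pseudo-moments.

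\paragraph{Remark.}
Several of our ingredients are known. Smoothing with the Gaussian summands already swapped in, and bounding boundary probabilities by an earlier approximation error, belong to the method of compositions; \citet{Lopes22} and \citet{KR20} use both. The first order treatment of the initial swap is taken from \citet{KR20}, who follow \citet{Senatov11}. Our shift along $\one$ amounts to the piecewise linear function of the maximum used by \citet{CCK23} and \citet{BKR23}. In dimension one, \citet{Mattner22} derives Berry--Esseen bounds from Wasserstein bounds for two parts of a sum by means of a convolution inequality, and our halving step is in the same spirit.

Estimates like Lemma~\ref{lem:derivative} below go back to \citet{Bentkus90} and \citet{AHT98}. Localized versions appear in \citet{Lopes22}, \citet{CCK23} and \citet[Lemma 3.1]{AL26}. The last of these implies our lemma with a smaller power of $L$, by a considerably longer argument. Sorting points by the constraints they violate is also a familiar device for intersections of half-spaces \citep{Kane14}. What we contribute is the short proof of Lemma~\ref{lem:derivative} and the separation of the swapping from the induction.

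\section{Conclusions and Future Directions}\label{sec:conclusion}

The Berry--Esseen bound of \citet{KR20} follows from a Lindeberg estimate for Lipschitz distribution functions, applied once to each half of the sample. We leave two questions open.
\begin{enumerate}
\item We did not try to optimize the power of $L$. What is the best power in a bound based on $\nu_{1,n}$ and $\nu_{3,n}$?
\item The swapping step uses the non-degeneracy of each summand. Is there an equally short proof that assumes only the non-degeneracy of the average covariance matrix?
\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Auxiliary Lemmas}

We use Nazarov's inequality (\citealp{Nazarov03}; \citealp[Theorem 1]{CCK17N}). It states that a centered Gaussian vector $G$ in $\R^p$ whose coordinates all have variance at least $\sigma^2>0$ satisfies $\Lambda(G)\le(\sqrt{2\log p}+2)/\sigma$. In particular, for nonempty $I\subseteq[n]$,
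\begin{equation}\label{eq:nazarov}
\Lambda(Y_I)\le\frac{A}{\sqrt{|I|}},\qquad\text{where}\quad A:=\frac{3\sqrt L}{\sigma_{\min}}.
\end{equation}
We also note that integrating the union bound $\P(\|Z\|_\infty>t)\le\min\{1,2pe^{-t^2/2}\}$ gives
\begin{equation}\label{eq:moments}
\E[(2+\|Z\|_\infty)^q]\le CL^{q/2}\qquad\text{for }1\le q\le5.
\end{equation}

\begin{lem}[Derivative Lemma]\label{lem:derivative}
If $\Lambda(W)<\infty$, $s>0$ and $m\in\{3,4\}$, then
\[
\sup_{r\in\R^p}\|\nabla^mF_{W+sZ}(r)\|_1\le C\Lambda(W)\frac{L^{(m+1)/2}}{s^{m-1}}.
\]
\end{lem}
\begin{proof}
See Appendix~\ref{app:derivative}. The case $m=4$ is used only for Theorem~\ref{thm:nolog}.
\end{proof}

\begin{lem}[Shift Lemma]\label{lem:shift}
Let $\delta>0$ and $D=\xi\one$, where $\xi$ is uniform on $[0,\delta]$. For any random vectors $U$ and $V$,
\[
\mu(U,V)\le\mu(U+D,V+D)+\delta\Lambda(V)
\qquad\text{and}\qquad
\Lambda(U+D)\le\Lambda(V)+\frac{2\mu(U,V)}{\delta}.
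\]
\end{lem}
\begin{proof}
See Appendix~\ref{app:shift}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\noindent{\bf Lindeberg Swapping}:
We first show that, for every $I\subseteq[n]$ and every $W$ with $\Lambda(W)<\infty$,
\begin{equation}\label{eq:lipschitz}
\mu(W+X_I,\,W+Y_I)\le\beta\Lambda(W),
\end{equation}
where $\beta:=\nu_{1,n}+C\nu_{3,n}L^2\us^{-2}\log(e+\kappa)$.

Relabel the summands so that $I=[k]$, and set $\varepsilon:=\nu_{3,n}L^{3/2}/\us^2$. Adding $\varepsilon Z$ to $W+X_I$ or to $W+Y_I$ changes its distribution function by at most $\Lambda(W)\varepsilon\E\|Z\|_\infty$. After adding it, we replace $X_k,\ldots,X_1$ by $Y_k,\ldots,Y_1$, one at a time. By~\eqref{eq:moments} and the triangle inequality,
\begin{equation}\label{eq:telescope}
\mu(W+X_I,\,W+Y_I)\le C\Lambda(W)\varepsilon\sqrt L+\sum_{i=1}^k\Delta_i,
\end{equation}
where
\[
\Delta_i:=\mu(W+X_{[i-1]}+G_i+X_i,\;W+X_{[i-1]}+G_i+Y_i),\qquad G_i:=\varepsilon Z+Y_{i+1}+\cdots+Y_k.
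\]
The covariance matrix of $G_i$ is at least $s_i^2I_p$, with $s_i^2:=\varepsilon^2+(k-i)\us^2$. Hence $G_i$ has the law of $s_iZ$ plus an independent Gaussian vector. Discarding that vector and $X_{[i-1]}$ by~\eqref{eq:regular}, we get
\[
\Delta_i\le\sup_{r\in\R^p}\left|\int F_{W+s_iZ}(r-x)\,(P_{X_i}-P_{Y_i})(dx)\right|.
\]
Polynomials in $x$ of degree at most two integrate to zero against $P_{X_i}-P_{Y_i}$. For $i=k$, we subtract the constant $F_{W+s_kZ}(r)$ from the integrand and use the Lipschitz property. For $i<k$, we subtract the second order Taylor polynomial at $x=0$ and use Lemma~\ref{lem:derivative} with $m=3$. This gives
\[
\Delta_k\le\Lambda(W)\nu_{1,n}\qquad\text{and}\qquad
\Delta_i\le C\Lambda(W)\frac{\nu_{3,n}L^2}{s_i^2}\quad\text{for }i<k.
\]
Since $\kappa=\us\sqrt n/\varepsilon$,
\[
\sum_{i<k}\frac1{s_i^2}\le\int_0^n\frac{dt}{\varepsilon^2+t\us^2}=\frac{\log(1+\kappa^2)}{\us^2}\le\frac{2\log(e+\kappa)}{\us^2}.
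\]
Inserting these bounds and $\varepsilon\sqrt L=\nu_{3,n}L^2/\us^2$ in~\eqref{eq:telescope} proves~\eqref{eq:lipschitz}.

\medskip
\noindent{\bf Halving the Sample}:
Let $2\le k\le n$, $\ell=\lfloor k/2\rfloor$, $I=[\ell]$ and $J=[k]\setminus I$, so that $|J|\ge\ell\ge k/3$. Take $D$ as in Lemma~\ref{lem:shift} with $\delta=8\beta$. The first inequality of that lemma and the triangle inequality give
\begin{align*}
\mu_k&\le\delta\Lambda(Y_{[k]})+\mu(D+X_I+X_J,\;D+X_I+Y_J)+\mu(D+Y_J+X_I,\;D+Y_J+Y_I)\\
&\le\delta\Lambda(Y_{[k]})+\beta\Lambda(D+X_I)+\beta\Lambda(D+Y_J),
\end{align*}
where the second line uses~\eqref{eq:lipschitz} twice. By the second inequality of Lemma~\ref{lem:shift}, together with~\eqref{eq:regular} and~\eqref{eq:nazarov},
\[
\Lambda(Y_{[k]})\le\frac A{\sqrt k},\qquad
\Lambda(D+X_I)\le\frac A{\sqrt\ell}+\frac{2\mu_\ell}{\delta},\qquad
\Lambda(D+Y_J)\le\frac A{\sqrt\ell}.
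\]
Because $8+2\sqrt3\le12$, it follows that
\begin{equation}\label{eq:recursion}
\mu_k\le\frac{12A\beta}{\sqrt k}+\frac{\mu_\ell}4.
\end{equation}

\medskip
\noindent{\bf Induction Step}:
Multiplying~\eqref{eq:recursion} by $\sqrt k\le2\sqrt\ell$ gives $\sqrt k\mu_k\le12A\beta+\frac12\sqrt\ell\mu_\ell$. Since $\mu_1\le1$, induction yields $\sqrt k\mu_k\le1+24A\beta$ for all $k\le n$. The case $k=n$ is the theorem.\qed

\appendix

\section{Proof of Lemma~\ref{lem:derivative}}\label{app:derivative}

Let $\phi$ and $\Phi$ be the standard normal density and distribution function. Put $R:=2+\|Z\|_\infty$ and $\varphi(x):=\prod_{j=1}^p\Phi(x(j))$. For $a=1,2,3,4$, the ratio $|\phi^{(a)}(z)|/\phi(z)$ equals $|z|$, $|z^2-1|$, $|z^3-3z|$, $|z^4-6z^2+3|$ respectively, so it is at most $(2+|z|)^a$. As $|\phi^{(a-1)}|$ is even,
\[
|\Phi^{(a)}(t)|=\left|\int_{|t|}^\infty\phi^{(a)}(z)\,dz\right|\le\E\big[(2+|Z(1)|)^a\,\mathbbm 1\{Z(1)>|t|\}\big].
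\]
Fix $x\in\R^p$ and indices $j_1,\ldots,j_m$, and let $J=\{j_1,\ldots,j_m\}$. Apply the last bound to the differentiated factors of $\varphi$, and write the other factors as $\P(Z(j)\le x(j))$. The coordinates of $Z$ are independent, so
\[
|\partial_{j_1}\cdots\partial_{j_m}\varphi(x)|\le\E[R^m\mathbbm 1\{E_J\}],
\qquad
E_J:=\big\{Z(j)>|x(j)|\text{ for }j\in J,\ \ Z(j)\le x(j)\text{ for }j\notin J\big\}.
\]
The events $E_J$ are disjoint, because $J=\{j:Z(j)>x(j)\}$ on $E_J$. Moreover, on $E_J$ all coordinates of $x$ exceed $-R$, and those indexed by the nonempty set $J$ are less than $R$. Thus $|\min_jx(j)|<R$ on $E_J$. Each $J$ arises from at most $m^m$ tuples of indices, and summing over the tuples gives
\begin{equation}\label{eq:pointwise}
\|\nabla^m\varphi(x)\|_1\le m^m\,\E\big[R^m\mathbbm 1\{|\min\nolimits_jx(j)|<R\}\big].
\end{equation}

Now $F_{W+sZ}(r)=\E[\varphi((r-W)/s)]$, and we may differentiate under the expectation because the derivatives of $\varphi$ are bounded. For every $t>0$,
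\[
\P\big(|\min\nolimits_j(r(j)-W(j))|<t\big)\le F_W(r+t\one)-F_W(r-t\one)\le2t\Lambda(W).
\]
Use~\eqref{eq:pointwise} at $x=(r-W)/s$, and then this bound with $t=sR$, conditionally on $Z$. We obtain
\[
\|\nabla^mF_{W+sZ}(r)\|_1\le2m^m\Lambda(W)s^{1-m}\E[R^{m+1}],
\]
and~\eqref{eq:moments} completes the proof.\qed

\section{Proof of Lemma~\ref{lem:shift}}\label{app:shift}

We have $F_U(r-\delta\one)\le F_{U+D}(r)\le F_U(r)$, and likewise for $V$. With $\eta=\mu(U+D,V+D)$, this gives
\[
F_V(r-\delta\one)-\eta\le F_{U+D}(r)\le F_U(r)\le F_{U+D}(r+\delta\one)\le F_V(r+\delta\one)+\eta,
\]
which implies the first inequality. For the second, write
\[
F_{U+D}(r+t\one)-F_{U+D}(r)=\frac1\delta\int_0^t\big\{F_U(r+u\one)-F_U(r+(u-\delta)\one)\big\}\,du,
\]
and note that the integrand is at most $\delta\Lambda(V)+2\mu(U,V)$.\qed

\section{Proof of Corollary~\ref{cor:KR}}\label{app:cor}

Choose $\mathfrak C\ge1$ so large that $C_1(1+3\log(3\mathfrak C))\le\mathfrak C$. Since $\mu_n\le1$, we may assume that $n>9$, and then $\log(pn)\ge L\ge1$. With $y:=1+\kappa/(2\mathfrak C)$, the right hand side of the corollary is at least
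\[
\frac3{\sqrt n}+\frac{\mathfrak C}{\kappa}+\frac{\mathfrak C\sqrt L}{\sqrt n\,\sigma_{\min}}\left\{\nu_{1,n}+\frac{\nu_{3,n}L^2}{\us^2}\log y\right\}.
\]
If $\kappa\le\mathfrak C$, this exceeds $1$. Otherwise $\log y\ge\log(3/2)\ge1/3$, and $e+\kappa\le3\mathfrak Cy$ gives
\[
C_1\log(e+\kappa)\le C_1(1+3\log(3\mathfrak C))\log y\le\mathfrak C\log y.
\]
The claim now follows from Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:nolog}}\label{app:nolog}

The halving and induction steps work for any $\beta>0$ satisfying~\eqref{eq:lipschitz}. Let $\beta_*$ be the smallest constant for which~\eqref{eq:lipschitz} holds for all $I$ and $W$; we have shown that it is finite. With $B:=\varepsilon\sqrt L=\nu_{3,n}L^2/\us^2$, it suffices to prove that $\beta_*\le2\nu_{1,n}+CB$.

Return to~\eqref{eq:telescope}. For $i<k$, we now keep the summand $X_{[i-1]}$. Let $F_i$ and $\widetilde F_i$ be the distribution functions of $W+X_{[i-1]}+s_iZ$ and $W+Y_{[i-1]}+s_iZ$. Taylor's formula gives
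\[
\Delta_i\le\frac{\nu_{3,n}}6\sup_{r\in\R^p,\;\|h\|_\infty\le1}|\partial_h^3F_i(r)|,
\]
where $\partial_h$ is the derivative in the direction $h$. We bound $\partial_h^3\widetilde F_i$ and $\partial_h^3(F_i-\widetilde F_i)$ separately.

The covariance matrix of $Y_{[i-1]}+s_iZ$ is at least $(k-1)\us^2I_p$. Hence Lemma~\ref{lem:derivative} and~\eqref{eq:regular} give
\[
|\partial_h^3\widetilde F_i(r)|\le\frac{C\Lambda(W)L^2}{(k-1)\us^2}.
\]
These terms contribute at most $C\Lambda(W)B$ to $\sum_{i<k}\Delta_i$.

Next, let $g(t):=(F_i-\widetilde F_i)(r+th)$. By~\eqref{eq:regular}, the definition of $\beta_*$, and Lemma~\ref{lem:derivative} with $m=4$,
\[
\sup|g|\le\beta_*\Lambda(W)\qquad\text{and}\qquad\sup|g^{(4)}|\le C\Lambda(W)L^{5/2}s_i^{-3}.
\]
The third difference of $g$ at $0$ with step $t>0$ equals $t^3g'''(u)$ for some $u\in[0,3t]$. Therefore $|g'''(0)|\le8t^{-3}\sup|g|+3t\sup|g^{(4)}|$. Optimizing over $t$, as in the Landau--Kolmogorov inequality, yields
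\[
|g'''(0)|\le C\Lambda(W)\beta_*^{1/4}L^{15/8}s_i^{-9/4}.
\]
Since $\sum_{i<k}s_i^{-9/4}\le\int_0^\infty(\varepsilon^2+t\us^2)^{-9/8}dt=8\varepsilon^{-1/4}\us^{-2}$, these terms contribute at most $C\Lambda(W)\beta_*^{1/4}B^{3/4}$.

The bound on $\Delta_k$ is unchanged. Dividing~\eqref{eq:telescope} by $\Lambda(W)$ and taking the supremum over $I$ and $W$, we find by Young's inequality that
\[
\beta_*\le\nu_{1,n}+CB+C\beta_*^{1/4}B^{3/4}\le\nu_{1,n}+CB+\beta_*/2.
\]
As $\beta_*$ is finite, this proves the required bound.\qed

\end{document}
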